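\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\Large Attractive and Repulsive Phases of the Anyon Gas\\[4pt] in Arbitrary Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Starting from the nonperturbative thermodynamic geometry of the two-dimensional anyon gas [B. Mirza and H. Mohammadzadeh, Phys. Rev. E {\bf 80}, 011132 (2009)], we determine the sign of the thermodynamic curvature of the ideal Haldane--Wu gas in every dimension and at every fugacity. We prove that the curvature is always negative if the statistical parameter satisfies $\alpha\ge 1/2$, and that it changes sign exactly once if $0<\alpha<1/2$. The fugacity at the sign change increases strictly with the dimension, and dual points exist in every dimension. As $\alpha\to0$ in three dimensions, the temperature of the sign change tends to $(5/6)^{2/3}$ times the Bose--Einstein condensation temperature. Finally, the curvature is negative for every one-particle spectrum if and only if $1/2\le\alpha\le2$.
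\end{abstract}

PACS number(s): 05.20.-y, 05.30.Pr

\section{Introduction}

Weinhold and Ruppeiner equipped the space of equilibrium states with a Riemannian metric \cite{Weinhold,Ruppeiner}. The scalar curvature $R$ of the Ruppeiner metric vanishes for the classical ideal gas. Janyszek and Mruga{\l}a found that it is positive for bosons and negative for fermions \cite{JM}, and the two signs are commonly read as an attractive and a repulsive statistical interaction. The exclusion statistics of Haldane and Wu \cite{Haldane,Wu} connects these two gases through a parameter $\alpha$, so one may ask where the sign changes. As in \cite{MM09}, ``anyon gas'' will mean the ideal gas with this statistics.

Mirza and Mohammadzadeh found that the sign changes at $\alpha=1/2$ in the classical limit \cite{MM08}. They then computed $R$ nonperturbatively in two dimensions \cite{MM09}. Their plots show dual points, that is, two values of $\alpha$ with $R=0$ at the same fugacity. In a numerical study of other dimensions they observed that the dual points separate as the dimension grows, and that $R<0$ above a threshold fugacity \cite{MM10}. Recently Zaldivar, Idrissov and Quevedo expressed $R$ through a single response function and found its zero explicitly in two dimensions, treating three dimensions numerically \cite{ZIQ}. For negative $\alpha$, the positivity of $R$ has been observed numerically \cite{Esmaili}. To our knowledge, outside two dimensions there is no proof of how often the curvature of the anyon gas changes sign. We will settle this question for all $\alpha>0$ and all dimensions. The idea is to treat the dimension as a continuous variable and to apply a rule of signs in that variable.

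The paper is arranged as follows. Section 2 expresses the thermodynamic quantities as fractional integrals, and Sec. 3 establishes the sign properties of the distribution function that we need. In Sec. 4 we derive the phase diagram, which is our main result, and then treat the dual points, the Bose limit and arbitrary spectra. One polynomial calculation is placed in the Appendix.

\section{Thermodynamic properties of the ideal exclusion gas}

We set Boltzmann's constant to one and write $\nu=\beta\mu=\ln z$, where $z$ is the fugacity. Except in Sec. 4.3, we assume $\alpha>0$. The mean occupation of a level of energy $\epsilon$ is \cite{Wu}
\begin{equation}
n=\frac1{w+\alpha},\qquad w^\alpha(1+w)^{1-\alpha}=e^{-y},\qquad y=\nu-\beta\epsilon ,
\end{equation}
and the level contributes $\phi(y)=\ln(1+1/w)$ to $\ln Z$. With $t=\phi(y)$ as a parameter,
\begin{equation}\label{par}
w=\frac1{e^t-1},\qquad y=\alpha t-L(t),\qquad L(t)=-\ln(1-e^{-t}).
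\end{equation}
Differentiation with respect to $y$ gives $\phi'=n$ and
\begin{equation}\label{ode}
h\equiv n'=p(n),\qquad p(n)=n(1-\alpha n)[1+(1-\alpha)n].
\end{equation}
Thus $n$ increases from $0$ to $1/\alpha$ as $y$ runs over the real line. For small $e^y$ it has the convergent expansion
\begin{equation}\label{ser}
n=e^y+(1-2\alpha)e^{2y}+\tfrac12(1-3\alpha)(2-3\alpha)e^{3y}+\cdots .
\end{equation}

For the dispersion $\epsilon\propto|{\bf p}|^\sigma$ in $D$ dimensions, the density of states is $A\epsilon^{s-1}/\Gamma(s)$, with $s=D/\sigma$ and $A$ proportional to the volume. We allow every real $s>0$. The gas of \cite{MM09} has $s=1$, and $s=1/2$ describes the Calogero--Sutherland gas \cite{Potter}.

For a smooth function $g(y)$ that decays exponentially, together with its derivatives, as $y\to-\infty$, we define
\begin{equation}
I^rg=\frac1{\Gamma(r)}\int_0^\infty x^{r-1}g(\nu-x)\,dx,\qquad r>0 .
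\end{equation}
Throughout, $x=\nu-y$. We have $I^rg\to g(\nu)$ as $r\to0$, and
\begin{equation}\label{rules}
I^{r+1}g'=I^rg,\qquad I^r(xg)=rI^{r+1}g .
\end{equation}
With $f(\nu)=I^s\phi$, the partition function and the particle number are
\begin{equation}
\ln Z=A\beta^{-s}f,\qquad N=A\beta^{-s}f',
\end{equation}
and
\begin{equation}\label{fder}
f=I^{s+2}h,\quad f'=I^{s+1}h,\quad f''=I^sh,\quad f'''=I^sh',\quad f''''=I^sh''.
\end{equation}
The product of the pressure and the isothermal compressibility is $K=ff''/f'^2$. Since $h>0$, the Cauchy--Schwarz inequality applied to Eq. (\ref{fder}) gives
\begin{equation}\label{CS}
(s+1)K>s .
\end{equation}

We will also need the behavior at small $\alpha$. Write $(\cdot)_+$ for the positive part. From $n\,dy=dt$ we get, for $\nu\ge0$,
\begin{equation}\label{small}
I^r\phi=\frac1{\Gamma(r+1)}\int_0^\infty(\nu-\alpha t+L)_+^r\,dt
=\frac{\nu^{r+1}}{\alpha\,\Gamma(r+2)}+B_r ,
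\end{equation}
where $\Gamma(r+1)B_r$ is the integral of $(\nu-\alpha t+L)_+^r-(\nu-\alpha t)_+^r$. For bounded $\nu$ this difference lies between $0$ and a constant times the integrable function $L+L^r$. Hence $B_r$ is bounded uniformly in $\alpha$. By dominated convergence,
\begin{equation}\label{Br}
B_r\to\frac1{\Gamma(r+1)}\int_0^\infty L^r\,dt=\zeta(r+1)\qquad\mbox{as }\alpha,\nu\to0 .
\end{equation}

\section{Sign properties of the distribution function}

Let
\begin{equation}
u=\frac{h'}h,\qquad W=2u'^2-uu'',\qquad a=(1-2\alpha)n,\qquad b=\alpha(1-\alpha)n^2 .
\end{equation}
Then $h=n(1+a-b)$, so $1+a-b>0$, and $a^2+4b=n^2$. Equation (\ref{ode}) gives
\begin{align}
u&=1+2a-3b,\qquad u'=2(1+a-b)(a-3b),\label{u}\\
W&=2(1+a-b)\left[-a+b(6+3a+2a^2)+6b^2\right].\label{W}
\end{align}
The particle--hole duality \cite{Nayak} reads $h_\alpha(y)=\alpha^{-3}h_{1/\alpha}(-y/\alpha)$. It therefore preserves the signs of $u'$ and $W$ at corresponding points.

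The cubic $p$ (a quadratic if $\alpha=1$) has only real and simple roots $n_i$, of which $0$ and $1/\alpha$ are adjacent. Moreover, $u=dp/dn$ and $u^2-u'=p^2\sum_i(n-n_i)^{-2}$. This proves the first property.

\medskip\noindent
{\bf (A)} {\it The function $u$ has exactly one zero $y_0$. It is positive for $y<y_0$ and negative for $y>y_0$, and $u'<u^2$ everywhere.}
\medskip

For $\alpha\le1$ we have $b\ge0$, and the bracket in Eq. (\ref{W}) equals
\[
(3b-a)+b(3+3a+2a^2)+6b^2 .
\]
This is positive if $a\le3b$, that is, if $u'\le0$. By duality, $u'\le0$ implies $W>0$ for $\alpha>1$ as well. Next, $u'$ has the sign of $d^2p/dn^2$, which is affine in $n$. It is negative at $y_0$ by (A), and equals $2(1-2\alpha)$ at $n=0$. So $u'<0$ on $y\le y_0$ when $\alpha\ge1/2$. When $\alpha<1/2$, the bracket in Eq. (\ref{W}) divided by $n$ is strictly increasing, and it is negative near $n=0$. We have shown the following.

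\medskip\noindent
{\bf (B)} {\it $W>0$ wherever $u'\le0$. If $\alpha\ge1/2$, then $W>0$ for all $y\le y_0$. If $\alpha<1/2$, then $W$ has exactly one zero, where it changes sign.}
\medskip

The next property is needed only for $s<1$. It is derived in the Appendix.

\medskip\noindent
{\bf (C)} {\it Let $\alpha<1/2$. For $y>y_0$ we have $u'<0$, and $h''/h'$ is strictly decreasing. The points $y<y_0$ with $h''>0$ form a half-line $y<y_1$, on which $(h'/h'')'$ takes each negative value at most twice.}
\medskip

We now count the zeros in $y\le\nu$ of
\begin{equation}\label{q}
q(y)=\ell(y)u(y)-\kappa,\qquad \ell(y)=1+\lambda(\nu-y),
\end{equation}
where $\lambda$ and $\kappa$ are real constants with $\kappa>\lambda$. Away from $y_0$,
\begin{equation}
\Big(\frac qu\Big)'=-\lambda+\kappa\frac{u'}{u^2},\qquad
\Big(\frac qu\Big)''=-\kappa\frac W{u^3}.
\end{equation}
There are four cases.
\begin{itemize}
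\item $\lambda>0$. Then $\kappa>0$ and $\ell>0$, so all zeros lie in $y<y_0$. By (B) and Rolle's theorem, there are at most two if $\alpha\ge1/2$ and at most three if $\alpha<1/2$.
\item $\lambda=0$. Then $q$ is a nonconstant polynomial in $n$ of degree at most two, so it has at most two zeros.
\item $\lambda<0$ and $\kappa\le0$. If $\kappa=0$, each of the factors $\ell$ and $u$ vanishes at most once. If $\kappa<0$, then $q(y_0)\ne0$, and (A) gives $(q/u)'>\kappa-\lambda>0$. There is then at most one zero on each side of $y_0$.
\item $\lambda<0$ and $\kappa>0$. At a zero, $\ell$ and $u$ have the same sign. Since $\ell$ is increasing, all zeros lie on one side of $y_0$. At a critical point of $q/u$ we have $u'<0$, so by (B) the second derivative has the sign of $-u$. Thus $q/u$ has at most one critical point on that side, and at most two zeros.
\end{itemize}
Together these cases give the following.

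\medskip\noindent
{\bf (D)} {\it If $\kappa>\lambda$, then $q$ has at most three zeros in $y\le\nu$. It can have three only if $\alpha<1/2$ and $\lambda>0$.}
\medskip

Finally, we recall Laguerre's form of Descartes' rule of signs \cite{PS,Karlin}. If $g\not\equiv0$ changes sign $j$ times in $y<\nu$, then $I^rg$ has at most $j$ zeros in $r>0$, counted with multiplicity. Indeed, let $x_1$ be a point of sign change. Differentiating $x_1^{-r}\Gamma(r)I^rg$ with respect to $r$ inserts the factor $\ln(x/x_1)$, which removes that sign change. Rolle's theorem and induction complete the argument. Note also that for large $r$ the integral $I^rg$ has the sign that $g$ has near $y=-\infty$.

\section{Thermodynamic curvature of the anyon gas}

At fixed volume, the metric is the Hessian of $\ln Z$ in the coordinates $\beta$ and $\gamma=-\nu$ \cite{JM}:
\begin{equation}
g_{\beta\beta}=s(s+1)A\beta^{-s-2}f,\quad g_{\beta\gamma}=sA\beta^{-s-1}f',\quad g_{\gamma\gamma}=A\beta^{-s}f''.
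\end{equation}
It is positive definite by Eq. (\ref{CS}). Its scalar curvature is
\begin{equation}\label{det}
R=\frac1{2(\det g)^2}
\begin{vmatrix}
g_{\beta\beta}&g_{\gamma\gamma}&g_{\beta\gamma}\\
g_{\beta\beta,\beta}&g_{\gamma\gamma,\beta}&g_{\beta\gamma,\beta}\\
g_{\beta\beta,\gamma}&g_{\gamma\gamma,\gamma}&g_{\beta\gamma,\gamma}
\end{vmatrix}.
\end{equation}
The expression used in \cite{MM09} is four times this one and has the same sign. The determinant equals $s^2(s+1)A^3\beta^{-3s-4}(f'^2f''+ff'f'''-2ff''^2)$, so that
\begin{equation}\label{R}
R=\frac{(s+1)\,K'(\nu)}{2N\,[(s+1)K-s]^2}.
\end{equation}
This form of the curvature was obtained in \cite{ZIQ}. Our task is to find the sign of $K'$.

\subsection{Fixed temperature}

\subsubsection{Thermodynamic curvature as a function of $z$}

Fix $\nu$ and define the constants
\begin{equation}
\eta=\frac{f''}{f'},\qquad \lambda=\eta-\frac{f'}f,\qquad \kappa=\eta+(s+1)\lambda .
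\end{equation}
By Eq. (\ref{CS}), $\kappa-\lambda=(f'/f)[(s+1)K-s]>0$, so (D) applies. Let $\chi=hq=(1+\lambda x)h'-\kappa h$, and consider
\begin{equation}\label{X}
X(r)=I^r\chi=I^rh'+(\lambda r-\kappa)I^rh .
\end{equation}
The formula $X(r)=I^{r+1}\chi'$ extends $X$ to $r>-1$. Equations (\ref{rules}) and (\ref{fder}) give
\begin{align}
X(s+2)&=f'-(\eta-\lambda)f=0,\nonumber\\
X(s+1)&=f''-\eta f'=0,\nonumber\\
X(s)&=f'''-(\eta+\lambda)f''=f''\,(\ln K)',\label{vals}\\
X(s-1)&=f''''-(\eta+2\lambda)f'''.\nonumber
\end{align}

Suppose now that $R=0$ at this value of $\nu$. Then $X$ vanishes at $s$, $s+1$ and $s+2$. By the rule of signs, $\chi$ changes sign at least three times. Property (D) then forces $\alpha<1/2$ and $\lambda>0$, and there are exactly three sign changes. In particular, $R$ never vanishes when $\alpha\ge1/2$.

It also follows that the three zeros of $X$ are simple, and that there are no others in $r>0$. Since $\lambda>0$ and $u\to1$, the function $\chi$ is positive near $y=-\infty$. Hence $X>0$ for large $r$, and
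\begin{equation}\label{signs}
X<0\ \mbox{ on }(0,s),\qquad X'(s)>0,\quad X'(s+1)<0,\quad X'(s+2)>0 .
\end{equation}
At such a point $f'''/f''=\eta+\lambda$. Differentiating $(\ln K)'=f'/f-2f''/f'+f'''/f''$, we find
\begin{equation}\label{second}
(\ln K)''=\frac{f''''}{f''}-(\eta+\lambda)(\eta+2\lambda)=\frac{X(s-1)}{f''}.
\end{equation}
We show in three cases that $X(s-1)<0$.

(i) {\it $s\ge1$.} For $s>1$ this is contained in Eq. (\ref{signs}). For $s=1$, continuity gives $X(0)=\chi(\nu)\le0$. Equality is excluded by (D), because $q$ already has three zeros in $y<\nu$.

(ii) {\it $s<1$ and $\nu\le y_0$.} We have $\chi'=\ell h''-(\lambda+\kappa)h'$, where $\ell$, $h'$ and $\lambda+\kappa$ are positive for $y<\nu$. So $\chi'$ can vanish only where $h''>0$, that is, on the half-line $y<y_1$ of (C). There
\[
(\chi'/h'')'=-\lambda-(\lambda+\kappa)(h'/h'')',
\]
which has at most two zeros by (C). Thus $\chi'$ has at most three zeros in $y<\nu$. By the rule of signs applied to $\chi'$, the only zeros of $X$ in $r>-1$ are $s$, $s+1$ and $s+2$. Therefore $X(s-1)<0$.

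(iii) {\it $s<1$ and $\nu>y_0$.} Put
\[
c=\max\{0,-h''(\nu)/h'(\nu)\},\qquad g=h'+ch=h(u+c).
\]
We claim that $g(\nu)<g(y)$ for all $y<\nu$. First, $g(\nu)<0$. This is clear if $c=0$, and otherwise $u+c=-u'/u<0$ at $\nu$ by (C). Second, $g\ge0$ for $y\le y_0$. Third, on $(y_0,\nu)$ we have $g'=h'(h''/h'+c)<0$, because $h'<0$ and $h''/h'$ is strictly decreasing. This proves the claim. An integration by parts now gives
\begin{equation}
f''''+cf'''=I^sg'=\frac{1-s}{\Gamma(s)}\int_0^\infty x^{s-2}\,[g(\nu)-g(\nu-x)]\,dx<0 .
\end{equation}
Since $f'''=(\eta+\lambda)f''>0$, we get $f''''<0$. Then $X(s-1)<0$ by Eq. (\ref{vals}).

Thus $K''<0$ at every zero of $K'$, and so $K'$ has at most one zero. It remains to examine the two ends of the isotherm. By Eq. (\ref{ser}), $K\to1$ as $z\to0$, and
\begin{equation}\label{dilute}
(\ln K)'=\frac{1-2\alpha}{2^{s+1}}\,z+C(\alpha)z^2+O(z^3),\qquad C(\tfrac12)=-3^{-s-1}.
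\end{equation}
So $K'>0$ at small $z$ when $\alpha<1/2$. On the other hand, $K'$ is negative somewhere for every $\alpha>0$. Otherwise $K\ge1$ everywhere, so that $\ln f$ is convex and increasing and $f$ grows exponentially. This is impossible, because $n<1/\alpha$ allows $f$ only polynomial growth. We have proved our main result.

\medskip\noindent
{\bf Phase diagram.} {\it Let $s>0$. If $\alpha\ge1/2$, then $R<0$ at all temperatures and fugacities. If $0<\alpha<1/2$, there is a unique fugacity $z_*(\alpha,s)=e^{\nu_*}$ such that $R>0$ for $z<z_*$ and $R<0$ for $z>z_*$. The zero of $R$ at $z_*$ is simple.}
\medskip

By the implicit function theorem, $z_*$ is a smooth function of $\alpha$ and $s$. The same theorem, applied to Eq. (\ref{dilute}) divided by $z$, gives
\begin{equation}\label{half}
z_*=(3/2)^{s+1}(1-2\alpha)+O\big((1-2\alpha)^2\big)\qquad\mbox{as }\alpha\to\tfrac12 .
\end{equation}

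\subsubsection{Dependence on the dimension}

Keep $\nu=\nu_*(\alpha,s)$ and $\chi$ fixed, and let $Y(r)=X(r)/I^rh$. By Eq. (\ref{X}), $Y$ differs from $I^rh'/I^rh$ by an affine function of $r$. Hence, for the gas with exponent $r$ at the same $\nu$,
\begin{equation}
(\ln K)'=Y(r)-2Y(r+1)+Y(r+2).
\end{equation}
By Eq. (\ref{signs}), each of the three terms has a positive $r$-derivative at $r=s$. Since $(\ln K)''<0$ at $\nu_*$, we conclude that
\begin{equation}\label{mono}
\frac{\partial z_*}{\partial s}>0\qquad\mbox{for all }0<\alpha<\tfrac12,\ s>0 .
\end{equation}
The attractive phase therefore grows strictly with the dimension.

\subsubsection{Dual points}

We first show that $z_*>1$ for small $\alpha$. As $s\to0$, the function $K$ and its derivative tend to $K_0=\phi h/n^2=tw(1+w)/(w+\alpha)$ and its derivative, evaluated at $y=\nu$. From Eq. (\ref{par}),
\begin{equation}
\frac{d\ln K_0}{dt}=\frac1t-w-\frac{\alpha(1+w)}{w+\alpha}.
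\end{equation}
At $\nu=0$ we have $\alpha t=\ln(1+w)\le w$, so $\alpha/(w+\alpha)\le1/(t+1)$. This gives
\begin{equation}
\frac{d\ln K_0}{dt}\ge\frac{1-wt(t+2)}{t(t+1)} .
\end{equation}
The right side is positive when $e^t>(1+t)^2$, in particular for $t\ge3$. Since $\alpha=L(t)/t$ decreases with $t$ and $L(3)/3>0.01$, this covers every $\alpha\le0.01$. For these $\alpha$ we obtain $z_*>1$ for small $s$, and then for all $s$ by Eq. (\ref{mono}).

Next, $K>1$ for $\nu<\nu_*$, so $\ln f$ is convex there. By Eq. (\ref{small}), $\alpha f\to\nu^{s+1}/\Gamma(s+2)$ for $\nu>0$ as $\alpha\to0$, and the logarithm of this limit is strictly concave. Therefore $\limsup\nu_*\le0$.

Thus $z_*\to1$ from above as $\alpha\to0$, while $z_*\to0$ as $\alpha\to1/2$ by Eq. (\ref{half}). It follows that $z_*$ attains a maximum over $\alpha$,
\begin{equation}
z_0(s)=\max_{0<\alpha<1/2}z_*(\alpha,s)>1 ,
\end{equation}
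which increases strictly with $s$ by Eq. (\ref{mono}).

For $z>z_0$, the curvature is negative for every $\alpha>0$. For $1<z<z_0$, the attractive set $\{\alpha:z_*>z\}$ is open and nonempty, and its closure lies in $(0,1/2)$. Its infimum $\alpha_-$ and supremum $\alpha_+$ are two distinct points with $R=0$. By Eq. (\ref{mono}), $\alpha_-$ decreases and $\alpha_+$ increases strictly with $s$. Dual points therefore exist in every dimension, and the threshold and the separation seen numerically in \cite{MM10} are proved.

It was suggested in \cite{MM09} that dual points may describe equivalent gases. They do not have the same equation of state. At fixed $y$, Eq. (\ref{par}) shows that $w$ increases with $\alpha$, so $n$ decreases strictly. The two gases thus have different densities at the same $T$ and $\mu$.

\subsection{Fixed particle number}

The function $f'$ increases from $0$ to $\infty$, so cooling at fixed $N=AT^sf'$ sweeps $\nu$ once through the real line. A gas with $0<\alpha<1/2$ therefore has exactly one temperature $T_*$ at which $R=0$. It is attractive above $T_*$ and repulsive below it. We now find the limit of $T_*$ as $\alpha\to0$.

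For $s\le1$, we have $f'(\nu_*)\ge f'(0)$ for small $\alpha$. As $\alpha\to0$, the occupation increases to the Bose distribution, so $f'(0)\to\infty$ by monotone convergence. Hence $T_*\to0$.

For $s>1$, the ideal Bose gas condenses at the temperature $T_c$ given by $N=A\zeta(s)T_c^s$. Put $\nu=\alpha^{1/s}\xi$ with $\xi>0$. Equations (\ref{small}) and (\ref{Br}), with $r=s$ and $r=s-1$, give
\begin{equation}\label{lim}
f\to\zeta(s+1),\qquad f'\to\zeta(s)+\frac{\xi^s}{\Gamma(s+1)},
\end{equation}
uniformly for bounded $\xi$. The limit of $f/f'$ is strictly concave for $\xi<\xi_0$ and strictly convex for $\xi>\xi_0$, where
\begin{equation}
\frac{\xi_0^s}{\Gamma(s+1)}=\frac{s-1}{s+1}\,\zeta(s).
\end{equation}
Now $(f/f')''=-K'$, so the phase diagram says that $f/f'$ is concave below $\nu_*$ and convex above it. Pointwise limits preserve concavity and convexity on intervals. Hence $\alpha^{-1/s}\nu_*$ can have no limit point other than $\xi_0$, finite or infinite. Inserting $\xi_0$ in Eq. (\ref{lim}), we obtain $f'(\nu_*)\to2s\zeta(s)/(s+1)$, that is,
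\begin{equation}
\lim_{\alpha\to0}\frac{T_*}{T_c}=\left(\frac{s+1}{2s}\right)^{1/s}.
\end{equation}
The phase boundary thus ends inside the condensed phase of the Bose gas, at the condensate fraction $(s-1)/2s$. For the nonrelativistic three-dimensional gas this fraction is $1/6$, and $T_*/T_c\to(5/6)^{2/3}$. The limiting degeneracy is $f'=\frac65\zeta(3/2)\approx3.13$, which may be compared with the value $3.0$ reported for $\alpha=0.02$ in \cite{ZIQ}.

\subsection{Arbitrary spectrum}

We now drop the power law and take $\ln Z=\int\phi(\nu-\beta\epsilon)\,d\Omega(\epsilon)$. Here $\Omega$ is any positive measure with at least three points in its support, such that the integrals for $g_{ij}$ and $g_{ij,k}$ converge. We also admit $\alpha\le0$. In that case the physical branch is $w>-\alpha$, and Eq. (\ref{ode}) holds with $0<n<\infty$ on a half-line of $y$, in which all levels must lie.

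The entries of the determinant in Eq. (\ref{det}) are integrals of $(h,-\epsilon h',-h')$ against $(\epsilon^2,1,\epsilon)$. By the Cauchy--Binet formula for integrals \cite{Karlin}, the determinant equals
\begin{equation}\label{CB}
-\beta^{-4}\int_{y_1<y_2<y_3}\Delta\,\prod_{i<j}(y_j-y_i)\,\prod_{i=1}^3h(y_i)\,d\Omega(\epsilon_i),
\end{equation}
where now $y_i=\nu-\beta\epsilon_i$ and $\Delta=\det[1,u(y_i),y_iu(y_i)]$. The Wronskian of $1$, $u$ and $yu$ is $W$. So $\Delta$ has the sign of $W$ when the three points are close to a point where $W\ne0$.

Suppose that neither $u'$ nor $W$ vanishes anywhere. A nontrivial combination $Q=k_0+k_1u+k_2yu$ satisfies $(Q'/u')'=k_2W/u'^2$. By Rolle's theorem it has at most two zeros if $k_2\neq0$, and it has at most one if $k_2=0$. Then $\Delta$ never vanishes, and by continuity it has the sign of $W$ for all ordered triples. Consequently $R$ has the sign of $-W$.

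For $1/2\le\alpha\le1$, Eq. (\ref{u}) gives $u'<0$, and (B) gives $W>0$. Duality extends both inequalities to $1\le\alpha\le2$. For $\alpha\le0$ we have $a>0\ge b$, so $u'>0$. In this case $W<0$ by Eq. (\ref{W}), because $2a^2+6b=(a^2+3n^2)/2>0$. For $0<\alpha<1/2$, and by duality for $\alpha>2$, the function $W$ takes both signs. Three closely spaced levels then produce either sign of $R$.

Therefore {\it $R<0$ for all spectra and all states if and only if $1/2\le\alpha\le2$, and $R>0$ for all spectra and all states if and only if $\alpha\le0$.} The second statement proves the positivity observed for inclusion statistics in \cite{Esmaili}.

\section{Conclusion}

We have determined the attractive and repulsive phases of the ideal anyon gas in every dimension and for every power-law dispersion. The classical threshold $\alpha=1/2$ is exact at all degeneracies in the following sense. At and above it the gas is never attractive, and for $0<\alpha<1/2$ the gas passes from attraction to repulsion exactly once on cooling. The fugacity at the boundary rises with the dimension. It is not monotonic in $\alpha$, and this is the origin of the dual points. Where the Bose gas condenses, the boundary ends at a definite point inside the condensed phase. For $\alpha\le0$ and for $1/2\le\alpha\le2$, the sign does not depend on the spectrum at all.

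We have shown that at least two dual points exist for $1<z<z_0$, but not that there are exactly two. Our results concern exclusion statistics, and we make no claim about anyons defined by braiding.

\appendix
\section{Derivation of property (C)}

Let $0<\alpha<1/2$, so that $a$ and $b$ are positive. The ratio $\rho=b/a$ is proportional to $n$ and increases with $y$. With $\theta=n\,d/dn$ we have $\theta a=a$, $\theta b=2b$, $\theta\rho=\rho$ and $d/dy=(1+a-b)\theta$. From Eq. (\ref{u}),
\begin{equation}\label{v}
v\equiv\frac{h''}h=u^2+u'=1+(6-12\rho)a+(6-20\rho+15\rho^2)a^2 .
\end{equation}
Then $(h'/h'')'=G/v^2$ and $(h''/h')'=-G/u^2$, where
\begin{equation}
G=vu'-uv'=2a(1+a-b)(c_0+c_1a+c_2a^2)
\end{equation}
and
\[
c_0=9\rho-2,\qquad c_1=-6+33\rho-30\rho^2,\qquad c_2=-6+40\rho-75\rho^2+45\rho^3 .
\]

We first show that $G>0$ for $\rho\ge1/4$. In this range $c_0>0$. Also $c_2>0$, because it equals $1/64$ at $\rho=1/4$ and $2/3$ at its only local minimum $\rho=2/3$. The concave function $c_1$ is positive at $\rho=1/4$ and $\rho=3/4$, and hence between them. For $\rho\ge3/4$,
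\[
4c_0c_2-c_1^2=720\rho^2(\rho-\tfrac34)^2+186\rho^2-140\rho+12>0 .
\]
In both ranges $c_0+c_1a+c_2a^2>0$, as required.

For $y\ge y_0$ we have $3b\ge1+2a$, so $\rho>2/3$. Thus $u'<0$ and $G>0$, which is the first part of (C).

For $\rho\le1/4$, Eq. (\ref{v}) shows that $v>0$. On the remaining part of $y<y_0$, the ratio $v/u$ is strictly decreasing, and $v(y_0)=u'(y_0)<0$. So the points $y<y_0$ with $h''>0$ form a half-line.

On this half-line, $G/v^2$ can be negative only where $\rho<1/4$. Expanding the products gives
\begin{equation}
\theta\Big(\frac G{v^2}\Big)=\frac{v\,\theta G-2G\,\theta v}{v^3}=\frac{4a^2J}{v^3},
\end{equation}
with
\begin{align*}
J={}&-\frac1a-2+\frac{9b}{a^2}+(30\rho+30\rho^2)+a\,(40\rho+150\rho^2-180\rho^3)\\
&+a^2(65\rho+93\rho^2-282\rho^3+90\rho^4)\\
&+a^3(54\rho-40\rho^2-120\rho^3+135\rho^4-45\rho^5)\\
&+a^4(18\rho-50\rho^2+45\rho^3-15\rho^4).
\end{align*}
The ratio $b/a^2$ is constant, and $\theta(a^i\rho^j)=(i+j)a^i\rho^j$. Therefore
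\begin{align*}
\theta J=\frac1a+\rho\,\big[&(30+60\rho)+a\,(80+450\rho-720\rho^2)\\
&+a^2(195+372\rho-1410\rho^2+540\rho^3)\\
&+a^3(216-200\rho-720\rho^2+945\rho^3-360\rho^4)\\
&+a^4(90-300\rho+315\rho^2-120\rho^3)\big].
\end{align*}
For $0<\rho\le1/4$, the constant term in each parenthesis exceeds the total size of its negative terms, so $\theta J>0$. Hence $G/v^2$ has at most one critical point in $\rho<1/4$, and it takes each value at most twice there. This completes the proof of (C).

\end{document}
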